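\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\pp{\partial}
\def\Om{\Omega}
\def\nH{\nabla_H}
\def\DH{\Delta_H}
\def\TT{\mathcal{T}}
\def\eps{\varepsilon}

\begin{document}

\title[Primitive Equations with Vertical Heat Diffusion]
{A Short Proof of Global Well-posedness for the $3D$ Primitive Equations with Only Vertical Heat Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cao and Titi proved that strong solutions of the viscous primitive equations in a horizontally periodic channel are global in time when heat diffuses only vertically. We give a short proof of their theorem, including the construction of the solutions. After $L^4$ bounds on the velocity and its vertical derivative, Duhamel's formula controls the Lipschitz norm of the velocity by the logarithm of one norm of the temperature. An energy estimate with two horizontal derivatives then excludes blow-up. We also correct one derivative in the regularity class of the original statement.
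\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

Large scale motions of the ocean and the atmosphere are close to hydrostatic balance, and are modeled by the primitive equations. When turbulent mixing of heat is retained only in the vertical direction, these read
\begin{align}
&v_t+(v\cdot\nH)v+wv_z+f_0\vec k\times v+\nH p+L_1v=0,\label{EQ-1}\\
&p_z+T=0,\qquad \nH\cdot v+w_z=0,\label{EQ-2}\\
&T_t+v\cdot\nH T+wT_z+L_2T=Q.\label{EQ-3}
\end{align}
Here $v=(v_1,v_2)$ and $w$ are the horizontal and vertical velocities, $p$ is the pressure, $T$ is the temperature, $f_0$ is a constant, and the source $Q$ does not depend on time. We write $\nH=(\pp_x,\pp_y)$, $\nabla=(\nH,\pp_z)$, $\DH=\pp_x^2+\pp_y^2$ and
\[
L_1=-\frac1{R_1}\DH-\frac1{R_2}\pp_z^2,\qquad L_2=-\frac1{R_3}\pp_z^2,\qquad R_1,R_2,R_3>0 .
\]
The domain is $\Om=M\times(-h,0)$ with $M=(\mathbb R/\mathbb Z)^2$, and the boundary conditions are
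\begin{equation}\label{BC}
v_z=0,\quad w=0\quad\text{at } z=-h,0;\qquad T|_{z=0}=0,\quad T|_{z=-h}=1 .
\end{equation}

With diffusion in all directions, weak solutions go back to Lions, Temam and Wang \cite{LTW}, and global strong solutions to Cao and Titi \cite{CT07}; see also \cite{Ko,KZ} and the semigroup approach of \cite{HK}. For system \eqref{EQ-1}--\eqref{BC}, Cao and Titi \cite{CT12} proved uniqueness and global continuation of strong solutions when $v_0\in H^4$ and $T_0,Q\in H^2$. They estimate the vertical mean of $v$ and its fluctuation separately, derive nonlinear estimates at two levels of regularity for the curl and divergence of an auxiliary field, and combine these with the logarithmic inequalities of \cite{BG,BKM}. Cao, Li and Titi \cite{CLT14} supplied the local theory and lowered the data to $H^2$ (with $Q=0$); their global argument reuses the estimates of \cite{CT12}. The harder problem without vertical viscosity is treated in \cite{CLT20,CLTW}, again through auxiliary unknowns and logarithmic Sobolev inequalities.

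In this paper we exclude blow-up by working with $v$ and $T$ alone. Let $\Lambda(t)$ be one plus the largest Lipschitz norm of $v$ up to time $t$, and let $b=\|\DH T\|_2^2$. The proof rests on two inequalities,
\[
\Lambda(t)\le C\log\Big(e+\sup_{s\le t}b(s)\Big),\qquad
b(t)\le C\Lambda(t)^7+C\Lambda(t)\int_0^tb\,ds .
\]
The first comes from Duhamel's formula: once $v$ and $v_z$ are bounded in $L^4$, the $L^4$ norm of the nonlinearity is \emph{linear} in $\Lambda$. The second is a crude energy estimate. It can afford to be crude because any power of $\Lambda$ is harmless, except in the coefficient of $\int_0^t b$. The global bound is complete at the end of subsection \ref{SS-close}. The remaining derivatives satisfy linear estimates.

Several ingredients are borrowed. The $L^4$ estimate of $v$ follows Li and Titi \cite[Proposition 3.2]{LT}, and that of $v_z$ is the $L^6$ estimate of \cite{CT12} with another exponent. The field $\zeta$ in \eqref{ZETA} is that of \cite{CT12}; we use it only after blow-up has been excluded. Our logarithmic bound is a heat kernel version of the splitting in \cite{BG,BKM}. Pairing such a bound with the maximum principle is familiar from the $2D$ Boussinesq equations \cite{Ch,HL}. A time-integrated bound of derivatives of $v$ by those of $T$, similar to \eqref{V-EST}, is obtained in \cite{CLTW} from maximal regularity. The reflection and the regularization are as in \cite{CLT14}. No result on the primitive equations is assumed below.

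One item of the statement in \cite{CT12} needs correcting (we refer throughout to the arXiv version). The class printed there includes $\nH^4v_z\in L^2_tL^2$, whereas the estimates there control $\nH^4\zeta$. We prove the bound on $\nH^4\zeta$ and every other assertion of the theorem, and we show that the printed bound is false in general.

Section \ref{S-2} contains the formulation and the standard inequalities that we use. Global existence is proved in section \ref{S-3}, and uniqueness and continuous dependence in section \ref{S-4}. Section \ref{S-5}, which is not needed for these proofs, deals with $\nH^4v_z$.

\section{Formulation and Functional Setting}\label{S-2}

\subsection{Reformulation of the system}

Let $\overline\phi=\frac1h\int_{-h}^0\phi\,dz$. We rename $T+z/h$ as $T$, and set
\[
w=-\int_{-h}^z\nH\cdot v\,d\xi,\qquad
\Theta=\int_{-h}^zT\,d\xi-\overline{\int_{-h}^zT\,d\xi},\qquad
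N=(v\cdot\nH)v+wv_z .
\]
By \eqref{EQ-2}, $\nH p=\nH P-\nH\Theta$ for some $P=P(x,y,t)$, and the system becomes
\begin{align}
&v_t+L_1v+N+f_0\vec k\times v+\nH P=\nH\Theta,\qquad \nH\cdot\overline v=0,\label{EQV}\\
&T_t+L_2T+v\cdot\nH T+w(T_z+\gamma)=Q,\label{EQT}\\
&v_z=0,\quad T=0\quad\text{at }z=-h,0;\qquad (v,T)|_{t=0}=(v_0,T_0).\label{EQB}
\end{align}
The substitution gives $\gamma=-1/h$, while \cite{CT12} has $\gamma=1/h$; we allow any real $\gamma$. The data are always assumed to satisfy the boundary conditions in \eqref{EQB} and $\nH\cdot\overline{v_0}=0$. A \emph{strong solution} on $[0,\TT]$ satisfies \eqref{EQV}--\eqref{EQB} almost everywhere, with $P(t)\in H^1(M)$ and
\[
v\in L^2(0,\TT;H^2(\Om)),\quad T,T_z\in L^2(0,\TT;H^1(\Om)),\quad v_t,T_t\in L^2(0,\TT;L^2(\Om)).
\]
Averaging \eqref{EQV} in $z$ and taking the divergence gives
\begin{equation}\label{PEQ}
-\DH P=\nH\cdot(\overline N+f_0\vec k\times\overline v),\qquad
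\overline N=\overline{(v\cdot\nH)v+(\nH\cdot v)v}.
\end{equation}

Extend $v$ evenly, and $T$ and $Q$ oddly, to the torus $\mathbb T=M\times(\mathbb R/2h\mathbb Z)$. Then $w$ is odd, $\Theta$ is even, both are periodic, and the boundary conditions follow from the parities.

\subsection{Function spaces and inequalities}

We write $\|\cdot\|_q$ for the $L^q$ norm, taken over $\mathbb T$ in section \ref{S-3} and over $\Om$ in section \ref{S-4}. The space $X^k=L^2_zH^k(M)$ counts only horizontal derivatives:
\[
\|\phi\|_{X^k}^2=\int\|\phi(\cdot,z)\|_{H^k(M)}^2\,dz,\qquad [\phi]_k=\sup_z\|\phi(\cdot,z)\|_{H^k(M)} .
\]
Since $H^2(M)\cdot H^k(M)\subset H^k(M)$ for $k=0,1,2$, we have for these $k$
\begin{equation}\label{PROD}
\|\phi\psi\|_{X^k}\le C[\phi]_k\|\psi\|_{X^2},\qquad [\phi]_k\le C(\|\phi\|_{X^k}+\|\phi_z\|_{X^k}).
\end{equation}
The term $\|\phi\|_{X^k}$ may be dropped if $\phi|_{z=0}=0$. In particular, $[w]_k\le C\|\nH\cdot v\|_{X^k}$. We also use without comment that $\|\nH^jw\|_q\le C\|\nH^{j+1}v\|_q$, $\|\nH^j\Theta\|_q\le C\|\nH^jT\|_q$ and $\|\nH^2\phi\|_2=\|\DH\phi\|_2$.

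We need three Gagliardo--Nirenberg inequalities:
\begin{align}
\|\phi\|_{L^6(M)}^3&\le C\|\phi\|_{L^4(M)}^2\|\phi\|_{H^1(M)},\label{GN-1}\\
\|\phi\|_4&\le C\|\phi\|_2^{1/4}\|\phi\|_{H^1}^{3/4},\label{GN-2}\\
\|\nH\phi\|_4^2&\le C\|\phi\|_\infty\|\nH^2\phi\|_2 .\label{GN-3}
\end{align}
The $L^q$ boundedness of the Riesz transforms on $M$, applied to \eqref{PEQ}, gives
\begin{equation}\label{PRES}
\|\nH P\|_{L^q(M)}\le C\big\|\,|v||\nH v|+|v|\,\big\|_q,\qquad q=2,4.
\end{equation}
The kernel of $e^{-\tau L_1}$ on $\mathbb T$ is a periodized Gaussian. Hence $e^{-\tau L_1}$ is a contraction on $W^{1,\infty}$, and for $0<\tau\le\TT$
\begin{equation}\label{HEAT}
\|e^{-\tau L_1}\phi\|_{W^{1,\infty}}\le C\tau^{-7/8}\|\phi\|_4,\qquad
\|e^{-\tau L_1}\nH\phi\|_{W^{1,\infty}}\le C\tau^{-1}\|\phi\|_\infty .
\end{equation}
Finally, if $y\ge0$ is bounded on $[0,t_1]$ and $0\le\alpha<1$, then
\begin{equation}\label{GRON}
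y(t)\le a+c\int_0^t(t-s)^{-\alpha}y(s)\,ds\ \text{ on }[0,t_1]
\quad\Longrightarrow\quad y(t)\le2ae^{\mu t},
\end{equation}
with $\mu=\mu(c,\alpha)$. Indeed, choose $\mu$ with $c\int_0^\infty\tau^{-\alpha}e^{-\mu\tau}d\tau\le\frac12$, and take the supremum of $e^{-\mu t}y(t)$.

\section{Global Existence}\label{S-3}

Following \cite{CT12}, define
\begin{equation}\label{ZETA}
\zeta=v_z+R_1\beta,\qquad\text{where}\quad\DH\beta=\nH T,\quad\int_M\beta\,dxdy=0 .
\end{equation}

\begin{theorem}\label{T-1}
Let $v_0\in H^4(\Om)$, $T_0,Q\in H^2(\Om)$ and $\TT>0$. Then system \eqref{EQV}--\eqref{EQB} has a strong solution on $[0,\TT]$ such that $v$, $\nabla v$ and $T$ are bounded, and
\begin{align*}
&\DH v_z,\ \nH T\in C([0,\TT];H^1(\Om)),\\
&v_{zz},\ \nH T_z,\ \DH\nH\zeta\in L^2(0,\TT;H^1(\Om)),\\
&\DH\nH v_{zz}\in L^2(0,\TT;L^2(\Om)).
\end{align*}
\end{theorem}

\begin{remark}\label{R-1}
The proof uses the reflected data only through
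\begin{align*}
K={}&\|v_0\|_{W^{1,\infty}}+\|v_0\|_{X^2}+\|\nabla\pp_zv_0\|_{X^2}\\
&+\|T_0\|_\infty+\|T_0\|_{X^2}+\|\pp_zT_0\|_{X^1}+\|Q\|_\infty+\|Q\|_{X^2}.
\end{align*}
This is finite on $\mathbb T$ because $\pp_zv_0$ and $T_0$ vanish at $z=-h,0$. No vertical derivative of $Q$ occurs, so $Q$ need not vanish there.
\end{remark}

The proof occupies the rest of this section. We put $\nu=\min\{1/R_1,1/R_2\}$ and $\kappa=1/R_3$.

\subsection{Regularized system}

Let $0<\eps\le1$. Replace $L_2$ by $L_2^\eps=L_2-\eps\DH$, and mollify $v_0,T_0,Q$ on $\mathbb T$ with a nonnegative kernel of width $\eps$ that is even in $z$. This preserves the parities and the constraint $\nH\cdot\overline{v_0}=0$, and does not increase $K$.

With $P$ given by \eqref{PEQ}, the system for $U=(v,T)$ is a semilinear heat equation $U_t+\mathcal LU=\mathcal N(U)$, where $\mathcal L=(L_1,L_2^\eps)$. Both $\mathcal L$ and $\mathcal N$ preserve the parities and the constraint. For $m\ge3$, the map $\mathcal N:H^m\to H^{m-1}$ is Lipschitz on bounded sets. Moser's inequality $\|\phi\psi\|_{H^k}\le C(\|\phi\|_\infty\|\psi\|_{H^k}+\|\psi\|_\infty\|\phi\|_{H^k})$ gives
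\[
\|\mathcal N(U)\|_{H^{m-1}}\le C_{\eps,m}(1+\|U\|_{W^{1,\infty}})(1+\|U\|_{H^m}).
\]
For small $\tau$, $e^{-\tau\mathcal L}$ maps $H^{m-1}$ to $H^m$, and $L^\infty$ to $W^{1,\infty}$, with norm at most $C_\eps\tau^{-1/2}$. Picard iteration and \eqref{GRON} therefore yield a smooth solution, which continues as long as $\|U\|_{W^{1,\infty}}$ is bounded. If $\|v\|_{W^{1,\infty}}$ is bounded, then \eqref{EQT} is a linear heat equation for $T$ with bounded coefficients, so Duhamel's formula and \eqref{GRON} bound $\|T\|_{W^{1,\infty}}$ too. \emph{Thus the smooth solution continues as long as $\|v\|_{W^{1,\infty}}$ is bounded.}

We now estimate this solution at times $t\le\TT$ in its interval of existence. From here on, $C$ depends only on $K,\TT,h,\gamma,f_0,R_1,R_2,R_3$, and not on $\eps$.

\subsection{$\|T\|_\infty$ and energy estimates}

On $\Om$, the function $T+\gamma z$ solves $(\pp_t+v\cdot\nH+w\pp_z+L_2^\eps)(T+\gamma z)=Q$. By the maximum principle,
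\begin{equation}\label{K-1}
\|T(t)\|_\infty\le\|T_0\|_\infty+2|\gamma|h+t\|Q\|_\infty\le C .
\end{equation}
The field $(v,w)$ is divergence free, and $\int\nH P\cdot v=0$. Multiplying \eqref{EQV} by $v$ and \eqref{EQT} by $T$, and using \eqref{K-1}, we get
\[
\frac12\frac d{dt}\big(\|v\|_2^2+\|T\|_2^2\big)+\nu\|\nabla v\|_2^2+\kappa\|T_z\|_2^2\le C(1+\|\nH v\|_2).
\]
Hence
\begin{equation}\label{K-2}
\|v(t)\|_2^2+\int_0^t\big(\|v\|_{H^1}^2+\|T_z\|_2^2\big)\,ds\le C .
\end{equation}

\subsection{$\|v\|_4$ estimate}

Let $D=\big\||v||\nabla v|\big\|_2$. Since $P$ does not depend on $z$, \eqref{PRES} and \eqref{GN-1} give
\[
\int|\nH P||v|^3\le\|\nH P\|_{L^2(M)}\int_{-h}^h\|v\|_{L^6(M)}^3\,dz\le C(1+D)\|v\|_4^2\|v\|_{H^1}.
\]
Multiply \eqref{EQV} by $|v|^2v$. After an integration by parts, the term $\nH\Theta$ contributes at most $C\|\Theta\|_\infty\|v\|_2D\le CD$. Thus
\[
\frac14\frac d{dt}\|v\|_4^4+\nu D^2\le C(1+D)\|v\|_4^2\|v\|_{H^1}+CD .
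\]
By Young's inequality, $\frac d{dt}\|v\|_4^4\le C+C\|v\|_{H^1}^2\|v\|_4^4$, and \eqref{K-2} yields
\begin{equation}\label{K-3}
\|v(t)\|_4\le C .
\end{equation}

\subsection{$\|v_z\|_4$ estimate}

The function $u=v_z$ satisfies
\begin{equation}\label{EQU}
\begin{gathered}
u_t+L_1u+N_z+f_0\vec k\times u=\nH T,\\
N_z=(v\cdot\nH)u+wu_z+(u\cdot\nH)v-(\nH\cdot v)u .
\end{gathered}
\end{equation}
Multiply by $|u|^2u$, and let now $D=\big\||u||\nabla u|\big\|_2$. The first two terms of $N_z$ together contribute zero. In the other two, and in $\nH T$, we integrate by parts to remove the derivative from $v$ and $T$. Using \eqref{K-1}, \eqref{K-3}, and \eqref{GN-2} for $|u|^2$, we obtain
\begin{align*}
\frac14\frac d{dt}\|u\|_4^4+\nu D^2
&\le C\big(\|v\|_4\big\||u|^2\big\|_4+\|T\|_\infty\|u\|_2\big)D\\
&\le C\big(\|u\|_4^{1/2}D^{3/4}+\|u\|_4^2+\|u\|_4\big)D .
\end{align*}
Hence $\frac d{dt}\|u\|_4^4\le C(1+\|u\|_4^4)$, and
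\begin{equation}\label{K-4}
\|v_z(t)\|_4\le C .
\end{equation}

\subsection{$\|v\|_{W^{1,\infty}}$ estimate}

Set
\[
\Lambda(t)=1+\sup_{s\le t}\|v(s)\|_{W^{1,\infty}},\qquad b(t)=\|\DH T(t)\|_2^2,\qquad A(t)=e+\sup_{s\le t}b(s).
\]
Duhamel's formula for \eqref{EQV} reads
\[
v(t)=e^{-tL_1}v_0+\int_0^te^{-(t-s)L_1}(\nH\Theta-F_0)(s)\,ds,\qquad F_0=N+f_0\vec k\times v+\nH P .
\]
By \eqref{PRES}, \eqref{K-3} and \eqref{K-4},
\[
\|F_0\|_4\le C(\|v\|_4+\|v_z\|_4)\|\nH v\|_\infty+C\|v\|_4\le C\|v\|_{W^{1,\infty}} .
\]
By \eqref{K-1} and \eqref{GN-3}, $\|\Theta(s)\|_\infty\le C$ and $\|\nH\Theta(s)\|_4\le CA$ for $s\le t$, where $A=A(t)$. Both bounds in \eqref{HEAT} therefore apply to $\nH\Theta$. Splitting the integral at $\tau=A^{-8}$, we see that this term contributes to $\|v(t)\|_{W^{1,\infty}}$ at most
\[
C\int_0^t\min\{A\tau^{-7/8},\tau^{-1}\}\,d\tau\le C\big(8+\log^+(\TT A^8)\big)\le C\log A .
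\]
Consequently,
\[
\|v(t)\|_{W^{1,\infty}}\le C\log A(t)+C\int_0^t(t-s)^{-7/8}\|v(s)\|_{W^{1,\infty}}\,ds .
\]
Since $A$ is nondecreasing, \eqref{GRON} gives
\begin{equation}\label{LOG}
\Lambda(t)\le C\log A(t).
\end{equation}

\subsection{$\|\DH v\|_2$ and $\|\DH T\|_2$ estimates}\label{SS-close}

Let $d=\|\nabla\DH v\|_2^2$. Each term of $\nH N$ is the product of a factor bounded by $C\Lambda$ and one of $\nH v$, $\nH^2v$, $\nH w$, $\nH v_z$. With Poincar\'e's inequality for $\nH v$ and an integration by parts, this gives
\[
\|\nH N\|_2^2\le C\Lambda^2\|\nH\nabla v\|_2^2\le C\Lambda^2\|\nabla v\|_2\,d^{1/2}\le C\Lambda^3d^{1/2}.
\]
Multiply \eqref{EQV} by $\DH^2v$. The pressure and Coriolis terms vanish, so
\[
\frac12\frac d{dt}\|\DH v\|_2^2+\nu d\le\big(\|\nH N\|_2+\|\nH^2\Theta\|_2\big)d^{1/2}\le\frac\nu2d+C\Lambda^6+Cb .
\]
With $B(t)=e+\int_0^tb\,ds$, we obtain
\begin{equation}\label{V-EST}
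\|\DH v(t)\|_2^2+\nu\int_0^td\,ds\le C\Lambda(t)^6+CB(t).
\end{equation}

Next, write $v\cdot\nH T+wT_z=\nH\cdot(vT)+(wT)_z$ and apply $\DH$ to \eqref{EQT}. The function $S=\DH T$ satisfies
\begin{equation}\label{EQS}
S_t+L_2^\eps S+v\cdot\nH S+wS_z=f+g_z,
\end{equation}
where
\begin{align*}
f&=\DH Q-\gamma\DH w-\nH\cdot\big(2(\nH T\cdot\nH)v+T\DH v\big),\\
g&=-2\nH T\cdot\nH w-T\DH w .
\end{align*}
Put $\rho=\|\nH T\|_4\|\nH^2v\|_4$. Applying \eqref{GN-3} to $T$ and to $\nH v$, and using \eqref{K-1}, we have
\begin{equation}\label{FG}
\begin{gathered}
\rho^2\le C\Lambda b^{1/2}d^{1/2}\le C\Lambda(b+d),\\
\|f\|_2\le C(1+d^{1/2}+\rho+\Lambda b^{1/2}),\qquad\|g\|_2\le C(d^{1/2}+\rho).
\end{gathered}
\end{equation}
Multiplying \eqref{EQS} by $S$ therefore gives
\[
b'+\kappa\|S_z\|_2^2\le2\|f\|_2b^{1/2}+C\|g\|_2^2\le C\Lambda(1+b+d).
\]
We integrate in time, take the nondecreasing factor $\Lambda$ out of the integral, and insert \eqref{V-EST}:
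\begin{equation}\label{T-EST}
b(t)+\kappa\int_0^t\|S_z\|_2^2\,ds\le C\Lambda(t)^7+C\Lambda(t)B(t).
\end{equation}

The right side of \eqref{T-EST} is nondecreasing, so $A\le C\Lambda^7B$. Then \eqref{LOG} gives $\Lambda\le C(\log\Lambda+\log B)$. Since $C\log\Lambda\le\frac12\Lambda+C'$, it follows that
\[
\Lambda\le C\log B .
\]
Returning to \eqref{T-EST}, we find
\[
B'=b\le C\log^7B+CB\log B\le CB\log B,\qquad B(0)=e .
\]
Hence $\log\log B(t)\le Ct$, and $\Lambda\le C$. The regularized solution thus exists on all of $[0,\TT]$. By \eqref{K-1}, \eqref{K-2}, \eqref{V-EST} and \eqref{T-EST},
\begin{equation}\label{K-5}
\begin{gathered}
\|v\|_{W^{1,\infty}}+\|T\|_\infty+\|v\|_{X^2}+\|T\|_{X^2}\le C,\\
\int_0^\TT\big(\|\nabla v\|_{X^2}^2+\|T_z\|_{X^2}^2\big)\,dt\le C .
\end{gathered}
\end{equation}

\subsection{$\|T_z\|_{X^1}$ and $\|\nabla v_z\|_{X^2}$ estimates}

If $\phi_t+L\phi=F$ with $L=L_1$ or $L=L_2^\eps$, then taking the squared $X^k$ norm of both sides gives
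\begin{equation}\label{ID}
\frac d{dt}(L\phi,\phi)_{X^k}+\|\phi_t\|_{X^k}^2+\|L\phi\|_{X^k}^2=\|F\|_{X^k}^2 .
\end{equation}

First, $T_t+L_2^\eps T=F_1:=Q-v\cdot\nH T-w(T_z+\gamma)$. By \eqref{PROD} and \eqref{K-5},
\[
\|F_1\|_{X^1}\le C+C\|v\|_{W^{1,\infty}}\|T\|_{X^2}+C[w]_1(1+\|T_z\|_{X^2})\le C(1+\|T_z\|_{X^2}).
\]
By Plancherel's theorem, $\|L_2^\eps T\|_{X^1}\ge\kappa\|T_{zz}\|_{X^1}$. So \eqref{ID} with $k=1$ yields
\begin{equation}\label{K-6}
\|T_z\|_{X^1}\le C,\qquad\int_0^\TT\big(\|T_t\|_{X^1}^2+\|T_{zz}\|_{X^1}^2\big)\,dt\le C .
\end{equation}

Second, by \eqref{ZETA} and \eqref{EQU},
\[
\zeta_t+L_1\zeta=F_2:=R_1\beta_t-\frac{R_1}{R_2}\beta_{zz}-f_0\vec k\times u-N_z .
\]
The map $T\mapsto\beta$ is bounded from $X^k$ to $X^{k+1}$ and commutes with derivatives. In particular,
\begin{equation}\label{UZ}
\|\nabla u-\nabla\zeta\|_{X^2}\le C(\|T\|_{X^2}+\|T_z\|_{X^1})\le C .
\end{equation}
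By \eqref{PROD} and \eqref{K-5}, $[v]_2+[w]_2\le C(1+\|\nabla v\|_{X^2})$. Also $[u]_2\le C\|u_z\|_{X^2}$, since $u|_{z=0}=0$. Estimating each product in $N_z$ by \eqref{PROD}, we get
\[
\|F_2\|_{X^2}\le C\big(\|T_t\|_{X^1}+\|T_{zz}\|_{X^1}\big)+C(1+\|\nabla v\|_{X^2})(1+\|\nabla\zeta\|_{X^2}).
\]
Now $(L_1\zeta,\zeta)_{X^2}$ is comparable to $\|\nabla\zeta\|_{X^2}^2$, and $\|L_1\zeta\|_{X^2}\ge\nu\|\nabla^2\zeta\|_{X^2}$. So \eqref{ID} with $k=2$, \eqref{K-5}, \eqref{K-6} and Gronwall's inequality give
\begin{equation}\label{K-7}
\|\nabla u\|_{X^2}\le C,\qquad
\int_0^\TT\big(\|\zeta_t\|_{X^2}^2+\|\nabla^2\zeta\|_{X^2}^2+\|\nabla u_z\|_{X^2}^2\big)\,dt\le C .
\end{equation}
For the last term we used $\|\nabla u_z-\nabla\zeta_z\|_{X^2}\le C(\|T_z\|_{X^2}+\|T_{zz}\|_{X^1})$.

\subsection{The limit $\eps\to0$}

By \eqref{K-5}--\eqref{K-7} and the equations, $(v,T)$ is bounded in $L^\infty_t(H^2\times H^1)$ and $(v_t,T_t)$ in $L^2_tL^2$. By the Aubin--Lions lemma, along a subsequence $v$ converges in $C_tH^1$, and $w$ and $T$ converge in $C_tL^2$. Each nonlinear term is a product of a strongly and a weakly convergent factor. The limit is therefore a strong solution, and it inherits \eqref{K-5}--\eqref{K-7}. Only the continuity in time remains to be proved.

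For Hilbert spaces $V\subset H$, with dense and continuous embedding,
\begin{equation}\label{TRACE}
\phi\in L^2_tV,\quad\phi_t\in L^2_tH\quad\Longrightarrow\quad\phi\in C_t[V,H]_{1/2}
\end{equation}
\cite[Chapter 1, Theorem 3.1]{LM}. Thus \eqref{K-6} and \eqref{K-7} give $T_z\in C_tX^1$ and $\nabla\zeta\in C_tX^2$.

By \eqref{FG} and \eqref{K-5}, $f$, $g$ and $S_z$ are bounded in $L^2_tL^2$. Passing to weak limits in \eqref{EQS}, we get
\[
S_t+v\cdot\nH S=f^*+g^*_z,\qquad\text{with } S,\,S_z,\,f^*,\,g^*\in L^2_tL^2 .
\]
Let $J_\delta$ be a spatial mollifier. Since $v\in L^\infty_tW^{1,\infty}$, Friedrichs' commutator lemma \cite[Lemma II.1]{DL} says that $r_\delta=v\cdot\nH J_\delta S-J_\delta(v\cdot\nH S)$ tends to zero in $L^2_tL^2$. With $E=J_\delta-J_{\delta'}$, the energy identity for $ES$ gives
\begin{align*}
\sup_t\|ES\|_2^2\le\|E\DH T_0\|_2^2+C\int_0^\TT\big(&\|ES\|_2^2+\|ES_z\|_2^2+\|Ef^*\|_2^2\\
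&+\|Eg^*\|_2^2+\|r_\delta-r_{\delta'}\|_2^2\big)\,dt .
\end{align*}
The right side tends to zero as $\delta,\delta'\to0$. Hence $S\in C_tL^2$, and so $T\in C_tX^2$. It follows that $\nabla\beta\in C_tX^2$, and then $\nabla v_z=\nabla\zeta-R_1\nabla\beta\in C_tX^2$. Together with \eqref{K-5}--\eqref{K-7}, this proves Theorem \ref{T-1}. \qed

\section{Uniqueness and Continuous Dependence}\label{S-4}

\begin{theorem}\label{T-2}
Let $(v,T)$ be the solution in Theorem \ref{T-1}, and let $(v',T')$ be any strong solution on $[0,\TT]$ with the same $Q$ and data $(v_0',T_0')$. Then, for $0\le t\le\TT$,
\[
\|v'(t)-v(t)\|_2^2+\|T'(t)-T(t)\|_2^2\le C\big(\|v_0'-v_0\|_2^2+\|T_0'-T_0\|_2^2\big).
\]
In particular, the strong solution with data $(v_0,T_0)$ is unique, and any such solution given on a short interval extends to all $t\ge0$ with the regularity stated in Theorem \ref{T-1}.
\end{theorem}

\begin{proof}
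The differences $\phi=v'-v$, $\omega=w'-w$ and $\psi=T'-T$ satisfy
\begin{align*}
&(\pp_t+L_1+v'\cdot\nH+w'\pp_z)\phi+f_0\vec k\times\phi+\nH(P'-P)\\
&\hskip1.6in=\nH(\Theta'-\Theta)-(\phi\cdot\nH)v-\omega v_z,\\
&(\pp_t+L_2+v'\cdot\nH+w'\pp_z)\psi=-\phi\cdot\nH T-\omega(T_z+\gamma).
\end{align*}
Multiply these by $\phi$ and $\psi$. For almost every $t$, the field $(v',w')$ belongs to $H^1(\Om)$, is divergence free and is tangent to the boundary. So the transport terms vanish, as do the pressure and Coriolis terms. The term $\nH(\Theta'-\Theta)$ contributes at most $C\|\psi\|_2\|\nH\phi\|_2$. By \eqref{K-5}, \eqref{GN-3} and \eqref{PROD},
\begin{gather*}
\|(\phi\cdot\nH)v+\omega v_z\|_2\le C\|\phi\|_{H^1},\qquad
\|\phi\cdot\nH T\|_2\le\|\phi\|_4\|\nH T\|_4\le C\|\phi\|_{H^1},\\
\|\omega(T_z+\gamma)\|_2\le C[\omega]_0(1+\|T_z\|_{X^2})\le C\|\phi\|_{H^1}(1+\|T_z\|_{X^2}).
\end{gather*}
Absorbing $\|\nabla\phi\|_2$ into the viscous term, we obtain
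\[
\frac d{dt}\big(\|\phi\|_2^2+\|\psi\|_2^2\big)\le C\big(1+\|T_z\|_{X^2}^2\big)\big(\|\phi\|_2^2+\|\psi\|_2^2\big).
\]
Gronwall's inequality and \eqref{K-5} give the estimate. The last assertion follows because $\TT$ in Theorem \ref{T-1} is arbitrary.
\end{proof}

\section{The Fourth Horizontal Derivatives of $v_z$}\label{S-5}

The class printed in \cite{CT12} asks for $\DH\nH v_z\in L^2(0,\TT;H^1(\Om))$. Theorem \ref{T-1} provides all of this except
\begin{equation}\label{EXTRA}
\nH^4v_z\in L^2(0,\TT;L^2(\Om)).
\end{equation}
Since $\nH^4\zeta\in L^2_tL^2$ and $\|\nH^4\beta\|_2=\|\nH^3T\|_2$, property \eqref{EXTRA} is equivalent to $T\in L^2_tX^3$. There is no horizontal diffusion to supply this extra derivative.

\begin{proposition}\label{P-3}
Let $(v,T)$ be the solution in Theorem \ref{T-1}.

{\rm(a)} If $T_0=\varphi(x,y)\sin(\pi z/h)$ with $\varphi\in H^2(M)\setminus H^{5/2}(M)$, then \eqref{EXTRA} fails for every $\TT>0$, whatever $v_0$ and $Q$ are.

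{\rm(b)} If $T_0,Q\in X^3$, then \eqref{EXTRA} holds for every $\TT>0$.
\end{proposition}

\begin{proof}
Since $\nH\cdot v$ has zero vertical mean, \eqref{PROD} and Poincar\'e's inequality in $z$ give $[\nH^jw]_2\le C\|\nH^{j+1}u\|_{X^2}$. With \eqref{K-5} and \eqref{K-7}, this shows that $[v]_2+[w]_2\le C$.

(a) Suppose that $T\in L^2_tX^3$. Then $F_1=Q-v\cdot\nH T-w(T_z+\gamma)$ belongs to $L^2_tX^2$, by \eqref{PROD}. The function $\vartheta=\int_{-h}^0T\sin(\pi z/h)\,dz$ satisfies
\[
\vartheta_t+\kappa\frac{\pi^2}{h^2}\vartheta=\int_{-h}^0F_1\sin(\pi z/h)\,dz .
\]
So $\vartheta\in L^2_tH^3(M)$ and $\vartheta_t\in L^2_tH^2(M)$. By \eqref{TRACE}, $\frac h2\varphi=\vartheta(0)\in H^{5/2}(M)$, a contradiction.

(b) Apply a horizontal derivative $\pp^\alpha$ of order three to the regularized equation \eqref{EQT}. By Leibniz's rule and the embedding $H^2(M)\subset W^{1,4}(M)\cap L^\infty(M)$, the $L^2$ norm of $(\pp_t+L_2^\eps+v\cdot\nH+w\pp_z)\pp^\alpha T$ is at most
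\[
\|Q\|_{X^3}+C[\nH v]_2\|T\|_{X^3}+C[\nH w]_2(1+\|T_z\|_{X^2}).
\]
Here $[\nH v]_2\le C(1+\|\nabla v\|_{X^2})$ and $[\nH w]_2\le C(\|\nabla^2\zeta\|_{X^2}+\|T\|_{X^3})$. By \eqref{K-5} and \eqref{K-7}, the expression above is at most $\sigma(t)(1+\|T\|_{X^3})$, with $\int_0^\TT\sigma\,dt$ bounded independently of $\eps$. Multiplying by $\pp^\alpha T$ and using Gronwall's inequality bounds $T$ in $L^\infty_tX^3$. The bound passes to the limit.
\end{proof}

By (a) and Theorem \ref{T-2}, some data admitted in \cite{CT12} have no solution in the printed class. If \eqref{EXTRA} is assumed on a short interval and $Q\in X^3$, then it persists: by Remark \ref{R-1} we may restart at a time when $T\in X^3$ and apply (b). For $Q$ merely in $H^2(\Om)$ we do not claim this persistence.

\begin{thebibliography}{99}

\bibitem{BKM} J.T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94} (1984), 61--66.

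\bibitem{BG} H. Brezis and T. Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{CLT14} C. Cao, J. Li and E.S. Titi, \emph{Local and global well-posedness of strong solutions to the 3D primitive equations with vertical eddy diffusivity}, Arch. Ration. Mech. Anal. \textbf{214} (2014), 35--76.

\bibitem{CLT20} C. Cao, J. Li and E.S. Titi, \emph{Global well-posedness of the 3D primitive equations with horizontal viscosity and vertical diffusivity}, Phys. D \textbf{412} (2020), 132606.

\bibitem{CLTW} C. Cao, J. Li, E.S. Titi and D. Wang, \emph{Global well-posedness of the 3D primitive equations with horizontal viscosity and vertical diffusivity II: close to $H^1$ initial data}, arXiv:2408.06932.

\bibitem{CT07} C. Cao and E.S. Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. \textbf{166} (2007), 245--267.

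\bibitem{CT12} C. Cao and E.S. Titi, \emph{Global well-posedness of the 3D primitive equations with partial vertical turbulence mixing heat diffusion}, Comm. Math. Phys. \textbf{310} (2012), 537--568; arXiv:1010.5286.

\bibitem{Ch} D. Chae, \emph{Global regularity for the 2D Boussinesq equations with partial viscosity terms}, Adv. Math. \textbf{203} (2006), 497--513.

\bibitem{DL} R.J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{HK} M. Hieber and T. Kashiwabara, \emph{Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 1077--1115.

\bibitem{HL} T.Y. Hou and C. Li, \emph{Global well-posedness of the viscous Boussinesq equations}, Discrete Contin. Dyn. Syst. \textbf{12} (2005), 1--12.

\bibitem{Ko} G.M. Kobelkov, \emph{Existence of a solution ``in the large'' for the 3D large-scale ocean dynamics equations}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006), 283--286.

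\bibitem{KZ} I. Kukavica and M. Ziane, \emph{On the regularity of the primitive equations of the ocean}, Nonlinearity \textbf{20} (2007), 2739--2753.

\bibitem{LT} J. Li and E.S. Titi, \emph{The primitive equations as the small aspect ratio limit of the Navier--Stokes equations: rigorous justification of the hydrostatic approximation}, J. Math. Pures Appl. \textbf{124} (2019), 30--58; arXiv:1706.08885.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

\bibitem{LTW} J.-L. Lions, R. Temam and S. Wang, \emph{On the equations of the large-scale ocean}, Nonlinearity \textbf{5} (1992), 1007--1053.

\end{thebibliography}

\end{document}
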